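\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{defi}{Definition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\II}{\mathrm{II}_1}
\begin{document}
\title[A short proof of infinite multiplicity]{A short proof of infinite
multiplicity in free group subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of \c Stefan's estimate $\delta_0\leq 2r+2v+3$ for
generators of a $\II$-factor with a subfactor whose index has integer
part $r$ and which contains an abelian subalgebra of multiplicity $\leq
v$. The matrix part of the proof reduces to covering a ball in a normed
space. The same argument gives the optimal estimate $\delta_0\leq 1$.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}
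An abelian subalgebra $\mc{A}$ of a $\II$-factor $\mc{N}$ has finite
multiplicity if finitely many vectors generate $L^2(\mc{N},\tau)$ as a
Hilbert $\mc{A}$-$\mc{A}$-bimodule. For a Cartan subalgebra one vector is
enough (\cite{FM}, \cite{Po}). Free entropy was used by D. Voiculescu
(\cite{Vo2}) to exclude Cartan subalgebras from the free group factors,
and then by L. Ge (\cite{Ge}) and K. Dykema (\cite{Dy2}) to exclude
multiplicity one and finite multiplicity.

M. B. \c Stefan (\cite{St}), motivated by the search for an analogue of
Schreier's theorem, extended these results to the finite index subfactors
of the interpolated free group factors. His main theorem is the estimate
$\delta_0(x_1,\ldots,x_m)\leq 2r+2v+3$ for self-adjoint generators of a
$\II$-factor $\mc{M}\supset\mc{N}$, when $[\mc{M}:\mc{N}]$ has integer
part $r$ and $\mc{A}\subset\mc{N}$ has multiplicity $\leq v$. We prove
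(Theorem \ref{t2}) that
$$\delta_0(x_1,\ldots,x_m)\leq 1+\frac{2(r+v+1)}{k}\qquad
\mbox{for every integer }k\geq 1.$$
The case $k=1$ is \c Stefan's theorem, and $k\rightarrow\infty$ gives
$\delta_0\leq 1$. His applications follow in Corollaries \ref{c1} and
\ref{c2}.

As in \cite{St}, we use a Pimsner-Popa basis. The simplification is to
treat its $r+1$ elements as additional generators of the
$\mc{A}$-$\mc{A}$-bimodule. Every element of $\mc{M}$ is then exactly a
polynomial in bounded elements of one finitely generated bimodule, and a
fixed polynomial changes the radius of a covering only by a constant
factor. The subfactor therefore plays no part in the matrix estimate. We
need no separate nets for the basis, no projections of prescribed ranks,
and no volumes of neighborhoods of subspaces, and we do not use Szarek's
theorem on unitary groups.

Several ideas are borrowed. That microstates lie near unitary conjugates
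of a small linear subspace is the principle of \cite{Vo2}, \cite{Ge} and
\cite{Dy2}. The description of $\delta_0$ by counting balls is due to K.
Jung (\cite{Ju2}), and D. Hadwin and J. Shen (\cite{HS}) treated simple
MASAs and thin factors by covering arguments. That polynomial changes of
generators do not affect $\delta_0$ goes back to \cite{Vo3}. Passing to a
corner of trace $1/k$ is suggested by the compressions in \cite{Dy2},
\cite{St} and by D. Gaboriau's induction formula for cost (\cite{Ga}). We
have not seen the bound $\delta_0\leq 1$ stated, but it can also be
deduced by combining \c Stefan's theorem with Jung's amplification
inequality (\cite[Lemma 5.2]{Ju3}). None of the results in this paragraph
is assumed below.

We now fix notation and list the general properties of free entropy that
we use. Let $\tau_c$ be the normalized trace on $\mc{M}_c(\mb{C})$. The
operator norm $\|\cdot\|$ and the trace norm $\|\cdot\|_2$ of a tuple are
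the maxima over its entries. Volume on $\mc{M}_c^{sa}(\mb{C})$ refers to
the euclidean norm $\sqrt{c}\,\|\cdot\|_2$. Let $x=(x_1,\ldots,x_m)$ and
$w$ be finite tuples of self-adjoint elements in a tracial von Neumann
algebra. A microstate for $(x,w)$ with parameters $R,\ell,c,\epsilon$ is
a tuple in $\mc{M}_c^{sa}(\mb{C})$, of norm $\leq R$, whose moments of
degree $\leq\ell$ are within $\epsilon$ of those of $(x,w)$. The first
$m$ entries of these microstates form the set
$\Gamma_R(x:w;\ell,c,\epsilon)$, and
$$\chi_R(x:w)=\inf_{\ell,\epsilon}\,\limsup_{c\rightarrow\infty}
\left(\frac{1}{c^2}\log\mathrm{vol}\,\Gamma_R(x:w;\ell,c,\epsilon)
+\frac{m}{2}\log c\right).$$
The free entropy of $x$ in the presence of $w$ is
$\chi(x:w)=\sup_R\chi_R(x:w)$, written $\chi(x)$ when $w$ is empty. An
entry of $w$ which is not self-adjoint stands for its real and imaginary
parts, so the corresponding matrix has norm $\leq 2R$. The modified free
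entropy dimension is
$$\delta_0(x)=m+\limsup_{\omega\rightarrow 0}
\frac{\chi(x+\omega s:s)}{|\log\omega|},$$
where $s=(s_1,\ldots,s_m)$ is a semicircular system free from $x$, with
$\|s_i\|=1$. The inequalities $\chi(x:w,w')\leq\chi(x:w)$ and
$\chi(x,x':w)\leq\chi(x:w)+\chi(x')$ are immediate from the definition.
We take four further facts from \cite{Vo1} and \cite[\S 1]{Vo2}, the last
two only for the corollaries.
\begin{itemize}
\item[(a)] $\chi(x:w)=\chi_R(x:w)$ if $R>\max(\|x\|,\|w\|)$.
\item[(b)] $\chi(x:w,w')=\chi(x:w)$ if the entries of $w'$ belong to the
von Neumann algebra generated by $x$ and $w$.
\item[(c)] If $\sup_j\|w^{(j)}\|<\infty$ and
$\|w^{(j)}-w\|_2\rightarrow 0$, then
$\limsup_j\chi(x:w^{(j)})\leq\chi(x:w)$.
\item[(d)] For a semicircular system, $\chi(s_1,\ldots,s_m)=m\chi(s_1)$
and this number is finite.
\end{itemize}

\section{Estimate of free entropy}\label{s2}
We estimate the free entropy of polynomials in elements of a finitely
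generated bimodule over an abelian algebra. Two elementary remarks on
balls are needed.

First, if $0<\omega\leq\rho$, a ball of radius $\rho$ in a real normed
space of dimension $\leq N$ is covered by at most $(3\rho/\omega)^N$
balls of radius $\omega$. Indeed, take as centers a maximal
$\omega$-separated subset. The open balls of radius $\omega/2$ around
them are disjoint and lie in a ball of radius $3\rho/2$.

Second, a $\|\cdot\|_2$-ball of radius $\rho$ in
$(\mc{M}_c^{sa}(\mb{C}))^m$ has volume at most $(5\rho/\sqrt{c})^{mc^2}$.
Indeed, it is a product of $m$ euclidean balls of radius $\rho\sqrt{c}$
in dimension $N=c^2$, and the unit ball of $\mb{R}^N$ has volume at most
$\int_{\mb{R}^N} e^{N(1-|t|^2)/2}\,dt=(2\pi e/N)^{N/2}$.

For a set $\mc{S}$, we write $*$-alg$(\mc{S})$ for the $*$-algebra it
generates, with no closure taken.

\begin{lema}\label{l1}
Let $\mc{A}$ be an abelian von Neumann subalgebra of a $\II$-factor
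$(\mc{M},\tau)$. Given a projection $p\in\mc{A}$ and
$\eta_1,\ldots,\eta_n\in L^2(\mc{M},\tau)$, put
\begin{equation}\label{e1}
\mc{H}=\overline{\mathrm{sp}}^{\|\cdot\|_2}
(\mc{A}\eta_1p\mc{A}+\ldots+\mc{A}\eta_np\mc{A}).
\end{equation}
Let $x$ be an $m$-tuple of self-adjoint elements of
$*$-$\mathrm{alg}(\mc{H}\cap\mc{M})$, let $s$ be an $m$-tuple of
self-adjoint contractions in a tracial von Neumann algebra containing
$(\mc{M},\tau)$, and let $d>1+2n\tau(p)$. There is a constant $C$ such
that, for each $0<\omega<1$, some finite tuple $w$ in $\mc{M}$ satisfies
$$\chi(x+\omega s:w)\leq C+(m-d)\log\omega.$$
\end{lema}

\begin{proof}
Write $x=F(y)$, where $y$ is a finite tuple of contractions in
$\mc{H}\cap\mc{M}$ and $F$ is a tuple of noncommutative $*$-polynomials.
Put $R=\|x\|+2$ and $\rho=2R+1$. On tuples of matrices of norm $\leq 2R$,
of any size, $F$ is Lipschitz for $\|\cdot\|_2$ with some constant $L$.
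These data do not depend on $\omega$.

Now fix $\omega$. Each entry of $y$ is at distance $<\omega$ from a
finite sum of vectors $b\eta_jpb'$ with $b,b'\in\mc{A}$. This remains
true if we replace each $\eta_j$ by a sufficiently close $z_j\in\mc{M}$,
and then approximate the finitely many $b,b'$ in norm from a finite
dimensional unital $*$-subalgebra of $\mc{A}$ containing $p$. That
subalgebra consists of the polynomials in one self-adjoint contraction
$a$, with finite spectrum $\sigma$. Thus $p=g(a)$ for a real polynomial
$g$, and
$$\|y-\Phi(a,zg(a))\|_2<\omega,$$
where $z=(z_1,\ldots,z_n)$ and $\Phi$ is a tuple of noncommutative
polynomials, linear in its second argument. By rescaling we may assume
$\|z\|\leq 1$. We take $w=(y,z,a)$.

Let $(X,Y,Z,A)$ be a microstate for $(x+\omega s,y,z,a)$ with parameters
$R,\ell,c,\epsilon$. Move each eigenvalue of $A$ to a nearest point of
$\sigma$, and call the resulting matrix $B$. Then
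$\|A-B\|_2^2=\tau_c(f(A))$, where $f=\mathrm{dist}(\cdot,\sigma)^2$.
Since $f(a)=0$ and $f$ is a uniform limit of polynomials on $[-R,R]$,
this tends to $0$ as $\ell\rightarrow\infty$ and $\epsilon\rightarrow 0$,
uniformly in $c$ and in the microstate. Hence each moment of $(X,Y,Z,B)$
tends uniformly to the corresponding moment of $(x+\omega s,y,z,a)$. We
can therefore fix $\ell,\epsilon$ so that every microstate satisfies
\begin{equation}\label{e2}
\begin{gathered}
\|X-F(Y)\|_2<2\omega,\qquad \|Y-\Phi(B,Zg(B))\|_2<\omega,\\
1+2n\tau_c(g(B))<d.
\end{gathered}
\end{equation}

Diagonalize $B=UDU^*$, and write the unitary $U$ as $\exp(\sqrt{-1}\,T)$
with $T=T^*$ and $\|T\|\leq\pi$. There are at most $|\sigma|^c$
possibilities for $D$. We have $\Phi(B,Zg(B))=UWU^*$, with $W$ in the
linear space
$$V_D=\{\Phi(D,Z'g(D)):Z'\in(\mc{M}_c(\mb{C}))^n\}.$$
Since $g(D)$ is a projection of rank $c\tau_c(g(B))$, the real dimension
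of $V_D$ is at most $2nc^2\tau_c(g(B))<(d-1)c^2$. Also
$\|W\|_2\leq\|Y\|_2+\omega\leq\rho$. So the pair $(T,W)$ lies in the ball
of radius $\rho$ of the space $\mc{M}_c^{sa}(\mb{C})\oplus V_D$, normed
by $\max(\|T\|,\|W\|_2)$, and this space has dimension $\leq dc^2$. For
each $D$ that occurs, cover that ball by at most $(3\rho/\omega)^{dc^2}$
balls of radius $\omega$.

Suppose that two microstates give the same $D$, and pairs $(T,W)$,
$(T',W')$ in the same small ball. Differentiating
$t\mapsto\exp(\sqrt{-1}\,tT)\exp(\sqrt{-1}\,(1-t)T')$ shows that
$\|U-U'\|\leq\|T-T'\|$, so by (\ref{e2})
\begin{align*}
\|Y-Y'\|_2&\leq 2\omega+\|W-W'\|_2+2\rho\|U-U'\|\leq 4(1+\rho)\omega,\\
\|X-X'\|_2&\leq 4\omega+L\|Y-Y'\|_2\leq K\omega,
\end{align*}
where $K=4+4L(1+\rho)$. Each choice of $D$ and of a small ball thus
confines $X$ to one $\|\cdot\|_2$-ball of radius $K\omega$, and
$$\mathrm{vol}\,\Gamma_R(x+\omega s:w;\ell,c,\epsilon)\leq
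|\sigma|^c\left(\frac{3\rho}{\omega}\right)^{dc^2}
\left(\frac{5K\omega}{\sqrt{c}}\right)^{mc^2}.$$
The factor $|\sigma|^c$ contributes nothing to $\chi_R$. By (a), the
lemma holds with $C=d\log(3\rho)+m\log(5K)$.
\end{proof}

\section{Infinite multiplicity}\label{s3}
All subalgebras in this section are unital von Neumann subalgebras.

\begin{defi}[\cite{Dy2}]\label{d1}
Let $\mc{A}$ be an abelian subalgebra of a $\II$-factor $\mc{N}$. Its
multiplicity is $\leq v$ if, for some
$\xi_1,\ldots,\xi_v\in L^2(\mc{N},\tau)$, the sets $\mc{A}\xi_j\mc{A}$
together span a dense subspace of $L^2(\mc{N},\tau)$. Its multiplicity is
infinite if there is no such $v$.
\end{defi}

The basic examples are the Cartan subalgebras, that is, the maximal
abelian subalgebras (MASAs) whose normalizing unitaries generate
$\mc{N}$. The next result is needed only for Corollary \ref{c2}.

\begin{teo}[\cite{FM}, \cite{Po}]\label{t1}
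A Cartan subalgebra of a $\II$-factor with separable predual has
multiplicity $1$.
\end{teo}

Enlarging $\mc{A}$ does not increase its multiplicity, so we may always
take $\mc{A}$ to be a MASA of $\mc{N}$. It is then diffuse and contains
projections of every trace.

We use two standard facts about an inclusion $\mc{N}\subset\mc{M}$ of
$\II$-factors of finite index. For a nonzero projection $p\in\mc{N}$ one
has $[p\mc{M}p:p\mc{N}p]=[\mc{M}:\mc{N}]$ (\cite{Jo}). If the index has
integer part $r$, then $\mc{M}=b_1\mc{N}+\ldots+b_{r+1}\mc{N}$ for some
$b_j\in\mc{M}$, namely a Pimsner-Popa basis (\cite{PP}). These facts show
that Lemma \ref{l1} applies to every self-adjoint tuple in $\mc{M}$:

\begin{lema}\label{l2}
Suppose that $[\mc{M}:\mc{N}]$ has integer part $r$ and that
$\mc{A}\subset\mc{N}$ is abelian of multiplicity $\leq v$. Let
$p\in\mc{A}$ be a projection of trace $1/k$, with $k$ an integer. There
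are $n=r+v+1$ vectors $\eta_j\in L^2(\mc{M},\tau)$ for which the bimodule
{\rm (\ref{e1})} satisfies
$*$-$\mathrm{alg}(\mc{H}\cap\mc{M})=\mc{M}$.
\end{lema}

\begin{proof}
As the $\eta_j$, take the vectors $\xi_1,\ldots,\xi_v$ of Definition
\ref{d1} together with a Pimsner-Popa basis $b_1,\ldots,b_{r+1}$ of
$p\mc{M}p$ over $p\mc{N}p$. Then $\mc{H}$ contains each $b_j=b_jp$. It
also contains $\mc{N}p$, because $\mc{A}\xi_jp\mc{A}=\mc{A}\xi_j\mc{A}p$.
Choose partial isometries $u_1,\ldots,u_k\in\mc{N}p$ with
$\sum_\alpha u_\alpha u_\alpha^*=1$. We obtain
$$\mc{M}=\sum_{\alpha,\beta}u_\alpha(p\mc{M}p)u_\beta^*
=\sum_{\alpha,\beta,j}u_\alpha b_j(p\mc{N}p)u_\beta^*,$$
and $u_\alpha$, $b_j$, $p\mc{N}p$ all lie in $\mc{H}\cap\mc{M}$.
\end{proof}

\begin{teo}\label{t2}
Let $\mc{N}\subset\mc{M}$ be $\II$-factors whose index is finite, with
integer part $r$, and suppose that $\mc{N}$ has an abelian subalgebra of
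multiplicity $\leq v$. Then every tuple $x=(x_1,\ldots,x_m)$ of
self-adjoint generators of $\mc{M}$ satisfies
$$\delta_0(x_1,\ldots,x_m)\leq 2r+2v+3,$$
and in fact $\delta_0(x_1,\ldots,x_m)\leq 1$.
\end{teo}

\begin{proof}
Enlarge the abelian subalgebra to a MASA of $\mc{N}$ and choose in it a
projection of trace $1/k$. Let $d>1+2(r+v+1)/k$, and let $s$ be a
semicircular system free from $x$. Lemmas \ref{l2} and \ref{l1} provide a
constant $C$ and, for each $0<\omega<1$, a tuple $w$ in $\mc{M}$. The von
Neumann algebra generated by $x+\omega s$ and $s$ contains $\mc{M}$, so
by (b)
\begin{align*}
\chi(x+\omega s:s)&=\chi(x+\omega s:s,w)\\
&\leq\chi(x+\omega s:w)\leq C+(m-d)\log\omega.
\end{align*}
Dividing by $|\log\omega|$ and letting $\omega\rightarrow 0$ gives
$\delta_0(x)\leq d$. Hence $\delta_0(x)\leq 1+2(r+v+1)/k$. Take $k=1$ for
the first assertion, and let $k\rightarrow\infty$ for the second.
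\end{proof}

The bound $1$ cannot be lowered: the hyperfinite $\II$-factor has a
Cartan subalgebra, and its finite generating tuples have $\delta_0=1$
(\cite{Ju1}). We end with \c Stefan's two corollaries. The compression
and the treatment of $t=\infty$ follow \cite{Dy2} and \cite{St}.

\begin{cor}\label{c1}
If $\mc{N}$ is a subfactor of finite index in $\mc{L}(\mb{F}_t)$,
$1<t\leq\infty$, then every abelian subalgebra of $\mc{N}$ has infinite
multiplicity.
\end{cor}

\begin{proof}
Otherwise some MASA $\mc{A}\subset\mc{N}$ has finite multiplicity, with
generating vectors $\xi_1,\ldots,\xi_v$. For a nonzero projection
$q\in\mc{A}$, the vectors $q\xi_jq$ show that $q\mc{A}$ has finite
multiplicity in $q\mc{N}q$. The latter has finite index in
$q\mc{L}(\mb{F}_t)q\simeq\mc{L}(\mb{F}_{1+(t-1)/\tau(q)^2})$
(\cite{Dy1}, \cite{Ra}). By a suitable choice of $q$ we may thus assume
$t\in\{2,3,\ldots,\infty\}$, so that $\mc{L}(\mb{F}_t)$ is generated by a
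semicircular system $x_1,x_2,\ldots$ with $t$ elements.

Apply Lemma \ref{l2} with $k>4n$, and then Lemma \ref{l1} with
$x=(x_1,x_2)$, $s=0$ and $d=3/2$. The resulting bound
$C+\frac{1}{2}\log\omega$ tends to $-\infty$ as $\omega\rightarrow 0$, so
some finite tuple $w$ satisfies $\chi(x_1,x_2:w)<2\chi(x_1)$. We may
assume that $w$ lies in $\{x_1,\ldots,x_j\}''$ for some finite $j\geq 2$.
For finite $t$, take $j=t$. For $t=\infty$, (c) allows us to replace $w$
by its conditional expectation onto that algebra, with $j$ large. Now (b)
and (d) give
$$j\chi(x_1)=\chi(x_1,\ldots,x_j:w)
\leq\chi(x_1,x_2:w)+(j-2)\chi(x_1)<j\chi(x_1),$$
which is absurd.
\end{proof}

\begin{cor}\label{c2}
No subfactor of finite index in $\mc{L}(\mb{F}_t)$, $1<t\leq\infty$, has
a Cartan subalgebra.
\end{cor}

\begin{proof}
Combine Theorem \ref{t1} with Corollary \ref{c1}.
\end{proof}

\end{document}
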